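\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\Om}{\Omega}
\newcommand{\test}{C_c^\infty}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dS}{\,\mathrm{d}\mathcal{H}^{n-1}}
\newcommand{\us}{\mathbb{S}^{n-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\title{A short proof of the optimal Sobolev and Morrey improvements\\ of the Hardy series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gkikas and Psaradakis proved that the remainder in the series expansion of the
$L^p$-Hardy inequality controls an optimally weighted critical Sobolev norm if $p<n$,
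and an optimally weighted H\"older seminorm if $p>n$. We derive both theorems, with
constants independent of the length of the series, from one estimate on annuli. That
estimate follows from Young's inequality and the divergence theorem, by subtracting two
consecutive vector fields of Barbatis, Filippas and Tertikas. The argument is the same
for $p<2$ and $p\geq2$. One family of test functions shows that both weights are optimal.
\end{abstract}

\section{Introduction}

Let $\Om\subset\rn$, $n\geq2$, be a bounded domain with $0\in\Om$, and let $1<p\neq n$.
By Hardy's inequality, the difference
\[
 I_0[u]:=\int_\Om|\nabla u|^p\dx-\Big|\frac{n-p}{p}\Big|^p\int_\Om\frac{|u|^p}{|x|^p}\dx
\]
is nonnegative on $\test(\Om\setminus\{0\})$. The constant is sharp, and yet $I_0[u]$
controls further norms of $u$, as Brezis and V\'azquez \cite{BV} found for $p=2$. The
optimal remainders involve the iterated logarithms
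\[
 X_1(t):=(1-\log t)^{-1},\qquad X_{k+1}:=X_1\circ X_k,\qquad Y_k:=X_1X_2\cdots X_k,
 \qquad t\in(0,1].
\]
Filippas and Tertikas \cite{FT} for $p=2$, and Barbatis, Filippas and Tertikas
\cite{BFT2} for general $p$, showed that for large $D$ and every $k$
\[
 I_k[u;D]:=I_0[u]-\frac{p-1}{2p}\Big|\frac{n-p}{p}\Big|^{p-2}
 \int_\Om\frac{|u|^p}{|x|^p}\sum_{i=1}^kY_i^2(|x|/D)\dx\ \geq\ 0,
\]
each term having the best constant. For $k=0$ the sum is empty.

For $p=2<n$, a critical Sobolev norm with optimal weight was added to this series in
\cite{FT}; see \cite{AFT} for the best constant. The case $p\neq2$, left open in
\cite{BFT1}, was settled by Gkikas and Psaradakis.

\begin{thmA}[\cite{GP}]
Let $1<p<n$ and $p^\star:=np/(n-p)$. There are $B\geq1$ and $C>0$, depending only on
$n$ and $p$, such that
\begin{equation}\label{A}
 \Big(\int_\Om|u|^{p^\star}Y_{k+1}^{1+p^\star/p}(|x|/D)\dx\Big)^{p/p^\star}\leq C\,I_k[u;D]
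\end{equation}
for all $k\geq0$, $D\geq B\sup_{x\in\Om}|x|$ and $u\in W_0^{1,p}(\Om)$. For each $k$, if
the power $1+p^\star/p$ on the factor $X_{k+1}$ is lowered, then \eqref{A} fails with
every constant.
\end{thmA}

For $p>n$ the Sobolev norm gives way to a H\"older seminorm. The next result is due to
Psaradakis \cite{Ps} for $k=0$, and to Gkikas and Psaradakis in general.

\begin{thmB}[\cite{GP}]
Let $p>n$. There are $B\geq1$ and $C>0$, depending only on $n$ and $p$, such that
\begin{equation}\label{B}
 \sup_{\substack{x,y\in\Om\\ x\neq y}}\frac{|u(x)-u(y)|}{|x-y|^{1-n/p}}\,
 Y_{k+1}^{1/p}(|x-y|/D)\leq C\,\big(I_k[u;D]\big)^{1/p}
\end{equation}
for all $k\geq0$, $D\geq B\diam(\Om)$ and $u\in W_0^{1,p}(\Om\setminus\{0\})$. For each
$k$, if the power $1/p$ on the factor $X_{k+1}$ is lowered, then \eqref{B} fails with
every constant.
\end{thmB}

The proofs in \cite{GP} start from a ground state transform and quantitative convexity
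inequalities for $|\cdot|^p$, and then separate into three cases. For $p<2$ they use a
modified supersolution, an Emden--Fowler transform and, in the plane, a
Caffarelli--Kohn--Nirenberg inequality. For $2<p<n$ they use spherical harmonics, the
Poincar\'e inequality on the sphere and a weighted one-dimensional inequality. For $p>n$
they use a Hardy inequality with trace term and two rounds of potential estimates.
Recently di Blasio, Pisante and Psaradakis \cite{dBPP} treated $k=0$ for strongly convex
norms, without spherical harmonics. Their proof keeps the ground state transform, the
distinction between $p<2$ and $p\geq2$, the splitting off of the spherical mean, and a
separate argument by a representation formula for $p>n$.

\medskip

Our purpose is to prove Theorems A and B without these tools. Write $Y(r):=Y_{k+1}(r/D)$
and $G:=|\nabla u|^p+|u|^p/|x|^p$. We show that for every $1<p\neq n$
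\begin{equation}\label{intro}
 \int_\Om Y^2(|x|)\,G\dx\leq C\,I_k[u;D],\qquad
 Y(\rho)\int_{\rho/2<|x|<\rho}G\dx\leq C\,I_k[u;D].
\end{equation}
The vector field method of \cite{BFT1,BFT2} writes $I_k$ as the integral of a nonnegative
density $E_k$. Both bounds come from integrating $E_k-E_{k+1}$ over the exterior of a
ball: the volume term leads to the first and the boundary term to the second. After that
we only need the unweighted Sobolev or Morrey inequality on an annulus.

The vector fields are those of \cite{BFT2}. For $p\geq2$, the bound on the boundary term
already occurs in \cite[\S5]{GP}, where it is deduced from the ground state estimates and
used only for Theorem B. Summing scaled Sobolev inequalities over annuli is a standard
device; see \cite{BGS,Sa} for recent uses with Hardy differences. What is added here is
the direct derivation of \eqref{intro} for all $p$, and the observation that it implies
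both theorems.

\medskip

In \S2 we prepare the vector fields and the test functions, and in \S3 we prove
\eqref{intro}. Theorems A and B, including optimality, follow in \S4 and \S5.

\section{Preparatory results}

Throughout, $\Om$, $n$ and $p$ are as in the introduction, and
\begin{itemize}
\item $h:=\frac{n-p}{p}$, $\kappa:=\frac{p-1}{2p}|h|^{p-2}$ and $p':=\frac{p}{p-1}$;
\item $Z_k:=\sum_{i=1}^kY_i$ and $S_k:=\sum_{i=1}^kY_i^2$, with $Y_0:=1$ and $Z_0=S_0:=0$;
\item a dot denotes the operator $t\,\frac{\dd}{\dd t}$. In functions of $x$ we put
$r:=|x|$ and evaluate $X_k,Y_k,Z_k,S_k$ at $t=r/D$, so that the dot is also
$r\,\frac{\dd}{\dd r}$;
\item $A_\rho:=\{\rho/2<|x|<\rho\}$, and functions are extended by zero outside $\Om$.
\end{itemize}
Unless we say otherwise, $C$ is a positive constant depending only on $n$ and $p$.

The only results we quote are the classical embeddings $W^{1,p}(A_1)\subset L^{p^\star}(A_1)$
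for $p<n$ and $W^{1,p}(A_1)\subset C^{0,1-n/p}(\overline{A_1})$ for $p>n$
\cite[Theorem 4.12]{AF}. Apply them to $u(\rho\,\cdot)$ and use $\rho^{-p}\leq|x|^{-p}$ on
$A_\rho$. With $G=|\nabla u|^p+|u|^p/|x|^p$, this gives for smooth $u$ and distinct
$x,y\in\overline{A_\rho}$
\begin{align}
 \label{sobolev}
 &\int_{A_\rho}|u|^{p^\star}\dx\leq C\Big(\int_{A_\rho}G\dx\Big)^{p^\star/p}
 &&\text{if }p<n,\\
 \label{morrey}
 &\frac{|u(x)|}{\rho^{1-n/p}}+\frac{|u(x)-u(y)|}{|x-y|^{1-n/p}}
 \leq C\Big(\int_{A_\rho}G\dx\Big)^{1/p}
 &&\text{if }p>n.
\end{align}

\subsection{The iterated logarithms}

The functions $X_k$ and $Y_k$ are nondecreasing, with values in $(0,1]$. The
differentiation rules below are known from \cite{BFT2,GP}. The last of them yields a bound
on $Z_k$ that is uniform in $k$.

\begin{lemma}\label{lem:logs}
For $k\geq0$ and $0<t<1$,
\begin{equation}\label{rules}
 \dot X_{k+1}=Y_kX_{k+1}^2,\qquad \dot Y_k=Y_kZ_k,\qquad 2\dot Z_k=Z_k^2+S_k.
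\end{equation}
Moreover $Z_k(t)\leq2/\log(1/t)$, and $Z_k^2\leq9S_k$ if $t\leq e^{-2}$.
\end{lemma}

\begin{proof}
We have $\dot X_1=X_1^2$ and $\dot X_{k+1}=X_{k+1}^2\dot X_k/X_k$, so
$\dot X_k/X_k=Y_k$ for $k\geq1$ by induction. This gives the first two rules, and then
$2\dot Z_k=2\sum_{j\leq i\leq k}Y_iY_j=Z_k^2+S_k$.

The two inequalities are trivial for $k=0$. For $k\geq1$ the third rule gives
$\dot Z_k/Z_k^2\geq1/2$. Integrating from $t$ to $1$ in the variable $\log t$, we get
$1/Z_k(t)\geq\frac12\log(1/t)$. If $t\leq e^{-2}$, it follows that
$Z_k\leq3X_1\leq3S_k^{1/2}$.
\end{proof}

\subsection{The vector fields}

The next lemma is the computation behind \cite[Theorem A]{BFT2}. We prove it in a form
that needs no case distinction and whose constants do not depend on $k$.

\begin{lemma}\label{lem:field}
There are $a>0$ and $B>1$, depending only on $n$ and $p$, such that for all $k\geq0$ the
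functions $\phi_k:=|h|^{p-2}h+2\kappa(Z_k+aZ_k^2)$ satisfy on $(0,1/B]$
\begin{equation}\label{riccati}
 \dot\phi_k+(n-p)\phi_k-(p-1)|\phi_k|^{p'}\geq|h|^p+\kappa S_k.
\end{equation}
On the same interval,
\begin{equation}\label{small}
 Z_k\leq\min\{1,|n-p|\},\qquad |\phi_k|\leq C,\qquad \phi_{k+1}-\phi_k\geq2\kappa Y_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
The function $H(s):=(n-p)s-(p-1)|s|^{p'}$ is smooth near $s_0:=|h|^{p-2}h\neq0$, with
$H(s_0)=|h|^p$, $H'(s_0)=0$ and $H''(s_0)=-1/(2\kappa)$. By Taylor's formula there are
$\delta,M>0$, depending only on $n$ and $p$, such that
\[
 H(s_0+2\kappa z)\geq|h|^p-\kappa(z^2+Mz^3)\qquad\text{for }0\leq z\leq\delta.
\]
Put $a:=72M$ and define $B\geq e^2$ by $2/\log B=\min\{1,|n-p|,\delta/2,1/(9a)\}$. By
Lemma~\ref{lem:logs}, $Z_k$ is at most this minimum on $(0,1/B]$. Since also
$Z_{k+1}-Z_k=Y_{k+1}$, we obtain \eqref{small}.

Let $z:=Z_k+aZ_k^2$, so that $z\leq2Z_k\leq\delta$. Using \eqref{rules}, then
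$S_k\geq Z_k^2/9$ and $aZ_k\leq1/9$, we find
\[
 2\dot z-z^2=S_k+2aZ_kS_k-a^2Z_k^4\geq S_k+\frac a9Z_k^3\geq S_k+Mz^3.
\]
Hence $\dot\phi_k+H(\phi_k)\geq|h|^p+\kappa(2\dot z-z^2-Mz^3)\geq|h|^p+\kappa S_k$.
\end{proof}

From now on $B$ is this constant.

\subsection{The test functions}

This subsection is needed only for optimality, and its constants may depend on $k$. Fix
$k\geq0$ and $D\geq\sup_{x\in\Om}|x|$. We use the variable $\tau:=1/X_{k+1}(r/D)$, as in
\cite[\S3]{GP}. It increases to $\infty$ as $r\downarrow0$, and by \eqref{rules}
\begin{equation}\label{tau}
 \dd\tau=-Y_k\,\dd r/r.
\end{equation}
Choose $\eta\in\test((1,2))$ with $0\leq\eta\leq1$ and $\eta(3/2)=1$. For large $N$ the
function
\[
 u_N:=r^{-h}\,Y_k^{-1/p}\,\eta^3(\tau/N)
\]
belongs to $\test(\Om\setminus\{0\})$. We estimate it by a Taylor expansion, as is done in
\cite[\S3]{BFT2} for a family with several parameters.

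\begin{lemma}\label{lem:test}
For large $N$ we have $I_k[u_N;D]\leq C/N$, with $C$ independent of $N$.
\end{lemma}

\begin{proof}
Write $\eta,\eta'$ for their values at $\tau/N$. Let $W:=r^{n-p}u_N^p=\eta^{3p}/Y_k$, a
$C^1$ function of $r$ with compact support in $(0,D)$. Where $\eta=0$, the functions $W$,
$\dot W$ and $\nabla u_N$ vanish, so we integrate only over $\{\eta>0\}$. There
\[
 \zeta:=-\frac{\dot W}{W}=Z_k+\xi,\qquad \xi:=\frac{3p\,Y_k\,\eta'}{N\eta},\qquad
 |\nabla u_N|^p=r^{-n}\Big|h+\frac\zeta p\Big|^pW.
\]
For all real $\zeta$ we have
\[
 \Big|h+\frac\zeta p\Big|^p\leq|h|^p+|h|^{p-2}h\,\zeta+\kappa\zeta^2
 +C\big(|\zeta|^3+|\zeta|^{3p}\big),
\]
by Taylor's formula near $0$, and because $|\zeta|^{3p}$ dominates away from $0$. By
\eqref{rules},
\[
 \zeta W=-\dot W,\qquad (\zeta^2-S_k)W=\xi^2W-2r\frac{\dd}{\dd r}(Z_kW).
\]
The exact derivatives integrate to zero against $\dd r/r$. Therefore
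\begin{align*}
 I_k[u_N;D]&=|\us|\int\Big(\Big|h+\frac\zeta p\Big|^p-|h|^p-\kappa S_k\Big)W\,\frac{\dd r}{r}\\
 &\leq C\int\big(\xi^2+|\zeta|^3+|\zeta|^{3p}\big)W\,\frac{\dd r}{r}.
\end{align*}
On $\{\eta>0\}$ we have $1/N\leq2X_{k+1}$, hence $|\xi|\leq CY_{k+1}/\eta$ and
$|\zeta|\leq CX_1/\eta$. So the last integrand is at most $C(Y_{k+1}^2+X_1^3)/Y_k$. Since
$X_1(t)\geq t$, we have $X_i\geq X_2$ for $i\geq2$, and thus
$X_1^3/Y_{k+1}^2\leq X_1(1-\log X_1)^{2k}\leq C$. By \eqref{tau} we conclude that
\[
 I_k[u_N;D]\leq C\int_{\{N<\tau<2N\}}Y_kX_{k+1}^2\,\frac{\dd r}{r}
 =C\int_N^{2N}\frac{\dd\tau}{\tau^2}\leq\frac CN.\qedhere
\]
\end{proof}

\section{An estimate on annuli}

Let $R\geq\sup_{x\in\Om}|x|$, $D\geq BR$ and $k\geq0$, and write $Y(r):=Y_{k+1}(r/D)$ for
$0<r\leq R$. By \eqref{rules} and \eqref{small} we have
$0\leq\dot Y/Y\leq\min\{1,|n-p|\}$. Hence
\begin{equation}\label{monotone}
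 Y(r)\ \text{ and }\ r^{|n-p|}/Y(r)\ \text{ are nondecreasing},\qquad
 Y(r)\leq2Y(r/2).
\end{equation}

\begin{theorem}\label{thm:key}
Let $1<p\neq n$, $u\in\test(\Om\setminus\{0\})$ and $G:=|\nabla u|^p+|u|^p/|x|^p$. Then
\begin{align}
 \label{global}
 &\int_\Om Y^2G\dx\leq C\,I_k[u;D],\\
 \label{local}
 &Y(\rho)\int_{A_\rho}G\dx\leq C\,I_k[u;D]\qquad\text{for all }0<\rho\leq R.
\end{align}
\end{theorem}

\begin{proof}
For $j\geq0$ and $0<r\leq R$ define
\[
 T_j:=\phi_j(r/D)\frac{x}{r^p},\qquad
 E_j:=|\nabla u|^p-\big(|h|^p+\kappa S_j\big)\frac{|u|^p}{r^p}+\Div\big(|u|^pT_j\big).
\]
The field $|u|^pT_j$ is $C^1$ with compact support, so $\int_\Om E_j\dx=I_j[u;D]$.
Inequality \eqref{riccati} says that
$\Div T_j-(p-1)|T_j|^{p'}\geq(|h|^p+\kappa S_j)r^{-p}$. Therefore
\[
 E_j\geq|\nabla u|^p-p|\nabla u|\,|u|^{p-1}|T_j|+(p-1)|u|^p|T_j|^{p'}\geq0
\]
by Young's inequality. Since $|T_j|\leq Cr^{1-p}$, Young's inequality also bounds the
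middle term in absolute value by $\frac12|\nabla u|^p+C|u|^p/r^p$. Thus
\begin{equation}\label{gradient}
 G\leq2E_k+C\frac{|u|^p}{r^p}.
\end{equation}

Now subtract two consecutive densities. The terms $|\nabla u|^p$ cancel, and
\[
 E_k-E_{k+1}=\kappa Y^2\frac{|u|^p}{r^p}-\Div\big(|u|^p(T_{k+1}-T_k)\big).
\]
Integrate this over $\{s<|x|<R\}$, where $0<s<R$. As $E_k$ and $E_{k+1}$ are nonnegative,
the integral of the left side is at most $I_k[u;D]$. On the right we use the divergence
theorem and $\phi_{k+1}-\phi_k\geq2\kappa Y_{k+1}$. The result is
\begin{equation}\label{trace}
 \kappa\int_{s<|x|<R}Y^2\frac{|u|^p}{r^p}\dx
 +2\kappa\,\frac{Y(s)}{s^{p-1}}\int_{|x|=s}|u|^p\dS\leq I_k[u;D].
\end{equation}
Let $s\to0$ in the first term, and integrate the second against $\dd s/s$ over
$(\rho/2,\rho)$. This gives
\[
 \int_\Om Y^2\frac{|u|^p}{r^p}\dx\leq C\,I_k[u;D],\qquad
 \int_{A_\rho}Y\frac{|u|^p}{r^p}\dx\leq C\,I_k[u;D].
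\]
By \eqref{gradient}, and since $Y\leq1$, $E_k\geq0$ and $\int_\Om E_k\dx=I_k[u;D]$, we may
replace $|u|^p/r^p$ by $G$ in both estimates. Finally, $Y(\rho)\leq2Y$ on $A_\rho$ by
\eqref{monotone}.
\end{proof}

It suffices to prove \eqref{A} and \eqref{B} for $u\in\test(\Om\setminus\{0\})$. Indeed,
these functions are dense in $W_0^{1,p}(\Om\setminus\{0\})$ by definition. For $p<n$ they
are also dense in $W_0^{1,p}(\Om)$, since cutting off a smooth function on
$\{|x|<\varepsilon\}$ changes it by $O(\varepsilon^{(n-p)/p})$ in norm. The functional
$I_k[\,\cdot\,;D]$ is continuous on these spaces, by Hardy's inequality (that is,
$\int_\Om E_0\dx\geq0$) and because $S_k$ is bounded. The left sides pass to the limit by
Fatou's lemma if $p<n$, and by uniform convergence if $p>n$.

\section{Proof of Theorem A}

Take $R:=\sup_{x\in\Om}|x|$ and $u\in\test(\Om\setminus\{0\})$, and write $I:=I_k[u;D]$
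and $\sigma:=p^\star/p>1$. For $j\geq0$ put
\[
 \rho_j:=2^{-j}R,\qquad y_j:=Y(\rho_j),\qquad g_j:=\int_{A_{\rho_j}}G\dx.
\]
By \eqref{monotone} we have $y_j/2\leq Y\leq y_j$ on $A_{\rho_j}$. So
Theorem~\ref{thm:key} gives $\sum_jy_j^2g_j\leq CI$ and $\sup_jy_jg_j\leq CI$. Applying
\eqref{sobolev} on each annulus, we obtain
\[
 \int_\Om|u|^{p^\star}Y^{1+\sigma}\dx\leq C\sum_jy_j^{1+\sigma}g_j^\sigma
 \leq C\Big(\sup_jy_jg_j\Big)^{\sigma-1}\sum_jy_j^2g_j\leq CI^\sigma.
\]
This is \eqref{A}.

\medskip

For optimality, suppose that \eqref{A} holds for some $k$, $D$ and some constant, with the
weight $Y_k^{1+\sigma}X_{k+1}^\gamma$. Since
$u_N^{p^\star}=r^{-n}Y_k^{-\sigma}\eta^{3p^\star}(\tau/N)$, the substitution \eqref{tau}
gives
\[
 \int_\Om u_N^{p^\star}\,Y_k^{1+\sigma}X_{k+1}^\gamma\dx
 =|\us|\int_N^{2N}\eta^{3p^\star}(\tau/N)\,\tau^{-\gamma}\,\dd\tau=c\,N^{1-\gamma},
\]
with $c>0$ independent of $N$. By Lemma~\ref{lem:test}, $N^{1-\gamma}=O(N^{-\sigma})$ as
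$N\to\infty$. Hence $\gamma\geq1+p^\star/p$.\qed

\section{Proof of Theorem B}

Take $R:=\diam(\Om)$ and $u\in\test(\Om\setminus\{0\})$, and write $I:=I_k[u;D]$. The
modulus of continuity in \eqref{B} is
\[
 m(r):=r^{1-n/p}\,Y^{-1/p}(r),\qquad 0<r\leq R.
\]
By \eqref{monotone}, $m$ is nondecreasing and $m(r)\leq2m(r/2)$. Combining \eqref{morrey}
with \eqref{local}, we get for $0<\rho\leq R$ and $x,y\in\overline{A_\rho}$
\begin{equation}\label{annulus}
 |u(x)|\leq CI^{1/p}m(\rho),\qquad
 |u(x)-u(y)|\leq CI^{1/p}|x-y|^{1-n/p}\,Y^{-1/p}(\rho).
\end{equation}
Since $m$ is nondecreasing and $u(0)=0$, the first bound holds on the whole ball
$\{|x|\leq\rho\}$.

Let $x,y\in\Om$ be distinct, with $|y|\leq|x|=:\rho$, and put $d:=|x-y|\leq R$. If
$d\leq\rho/2$, then $x,y\in\overline{A_\rho}$ and $Y(\rho)\geq Y(d)$, so the second bound
in \eqref{annulus} gives $|u(x)-u(y)|\leq CI^{1/p}m(d)$. If $d>\rho/2$, then
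$m(\rho)\leq2m(d)$, and the first bound gives
\[
 |u(x)-u(y)|\leq|u(x)|+|u(y)|\leq CI^{1/p}m(d).
\]
This proves \eqref{B}.

\medskip

For optimality, suppose that \eqref{B} holds for some $k$, $D$ and some constant, with the
weight $Y_k^{1/p}X_{k+1}^\gamma$. Take $u=u_N$, $y=0$ and a point $x$ at which
$\tau=3N/2$. Then $u_N(0)=0$ and $u_N(x)=|x|^{1-n/p}Y_k^{-1/p}$, so the weighted quotient
equals $(3N/2)^{-\gamma}$. By Lemma~\ref{lem:test}, it is $O(N^{-1/p})$ as $N\to\infty$.
Hence $\gamma\geq1/p$.\qed

\begin{thebibliography}{dBPP}

\bibitem[AF]{AF} R. A. Adams, J. J. F. Fournier, \emph{Sobolev Spaces}, 2nd ed., Academic
Press, 2003.

\bibitem[AFT]{AFT} Adimurthi, S. Filippas, A. Tertikas, On the best constant of
Hardy--Sobolev inequalities, \emph{Nonlinear Anal.} 70 (2009), 2826--2833.

\bibitem[BGS]{BGS} A. Banerjee, D. Ganguly, V. Sahu, Quantitative stability for fractional
Hardy inequalities: Rearrangement-free techniques and Emden--Fowler analysis,
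arXiv:2605.15748.

\bibitem[BFT1]{BFT1} G. Barbatis, S. Filippas, A. Tertikas, A unified approach to improved
$L^p$ Hardy inequalities with best constants, \emph{Trans. Amer. Math. Soc.} 356 (2004),
2169--2196.

\bibitem[BFT2]{BFT2} G. Barbatis, S. Filippas, A. Tertikas, Series expansion for $L^p$
Hardy inequalities, \emph{Indiana Univ. Math. J.} 52 (2003), 171--190.

\bibitem[BV]{BV} H. Brezis, J. L. V\'azquez, Blow-up solutions of some nonlinear elliptic
problems, \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 443--469.

\bibitem[dBPP]{dBPP} G. di Blasio, G. Pisante, G. Psaradakis, Optimal non-homogeneous
improvements of the anisotropic Hardy inequality, arXiv:2610.33346.

\bibitem[FT]{FT} S. Filippas, A. Tertikas, Optimizing improved Hardy inequalities,
\emph{J. Funct. Anal.} 192 (2002), 186--233.

\bibitem[GP]{GP} K. T. Gkikas, G. Psaradakis, Optimal non-homogeneous improvements for the
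series expansion of Hardy's inequality, arXiv:1805.10935.

\bibitem[Ps]{Ps} G. Psaradakis, An optimal Hardy--Morrey inequality, \emph{Calc. Var.
Partial Differential Equations} 45 (2012), 421--441.

\bibitem[Sa]{Sa} V. Sahu, Quantitative stability for weighted Hardy inequalities: Local
and nonlocal cases, arXiv:2609.25952.

\end{thebibliography}
\end{document}
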